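\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\L}{\mathbb L}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[Hitting times and convergence to equilibrium.]{Hitting times and convergence to equilibrium, with or without a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For reversible diffusions satisfying a uniform H\"ormander condition, Cattiaux, Guillin and Zitt proved that the Poincar\'e inequality, exponential ergodicity, exponential moments of hitting times and a Lyapunov condition are equivalent. We remove the uniformity and extend the correspondence to every rate of convergence. When the Poincar\'e inequality fails, the total variation distance to equilibrium, from any starting point, equals the tail of the stationary hitting time of any bounded open set, up to factors $1+o(1)$ in value and in time. The same holds for the excess of the diagonal heat kernel over its limit, for the decay of the variance and for half the $\beta$-mixing coefficient. The correction in time can be dropped from all these statements exactly when the hitting time is subexponential, and this may fail. Finally we prove a converse to the subgeometric Lyapunov criterion.
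\end{abstract}

\maketitle

\textit{Key words:} Poincar\'e inequalities, hitting times, Lyapunov functions, subgeometric ergodicity, subexponential distributions.
\smallskip

\textit{MSC 2020:} 60J60, 47D07, 60K05, 26D10.

\section{Introduction.}

The speed at which a Markov process reaches equilibrium depends on the time it needs to return to a bounded set. For exponential rates and reversible, uniformly hypoelliptic diffusions, this principle is the main theorem of Cattiaux, Guillin and Zitt \cite{CGZ}, which builds on \cite{CK}. Kulik \cite{Kul} proved a similar statement for locally elliptic diffusions, with a better exponent. Stronger functional inequalities were treated in \cite{CG}.

For slower rates the known correspondence is looser. Moments of hitting times and drift conditions give upper bounds on the distance to equilibrium, for prescribed classes of rates \cite{TT,DFG}. Bre\v sar and Mijatovi\'c \cite{BM} obtain lower bounds from a second set of drift conditions. In the reversible case, L\"ocherbach, Loukianov and Loukianova \cite{LLL} improve on the last section of \cite{CGZ}. Under a local Poincar\'e inequality they show that a stationary moment of order $k$ makes the variance decay like $t^{-k}$, and that such a decay gives back the moments of order less than $k$. Jerison \cite{Jer} bounds the $\chi^2$ distance of a reversible chain by the integrated tail of a regeneration time (see also \cite{LZK}). Asymptotic equivalents are known in renewal theory \cite{Rog} and for correlations of dynamical systems \cite{Sar,Gou}, under assumptions on the tail of the return time.

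We show that, for a reversible hypoelliptic diffusion without spectral gap, the tail of the hitting time \emph{is} the rate of convergence, with constant one and with no assumption on that tail. To our knowledge this is new even for $\Delta-\nabla V\cdot\nabla$. Symmetry makes the tail log-convex, and the key observation (Lemma \ref{lemkey}) is that a log-convex tail slower than exponential behaves like a subexponential one after an arbitrarily small change of time scale.

The main theorem is proved in Section \ref{secmain}. Section \ref{seccons} contains pointwise estimates and an exact equivalent for Cauchy type measures. In Section \ref{secline} we show, on the line, that the change of time scale cannot be removed in general. In Section \ref{seclyap} we construct subgeometric Lyapunov functions from hitting times, and hence from weak Poincar\'e inequalities.

\section{Hitting times and rates of convergence.}\label{secmain}

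\subsection{The main result}
We first fix the framework and recall what is known. Throughout the paper $(X_t)$ is a non-explosive diffusion on $\R^d$ with generator $L=\sum_j Z_j^2+Y$. The vector fields are smooth, and the Lie algebra generated by the $Z_j$ has full rank at every point. The process is symmetric with respect to a probability measure $\mu=e^{-V}dx$ with $V$ smooth. We assume no bound on the coefficients and no uniformity of the rank condition.

By H\"ormander's theorem \cite{Hor} and Bony's maximum principle \cite{Bon}, the semigroup $P_t$ has a smooth, symmetric and positive density $p_t(x,y)$ with respect to $\mu$. In particular $P_tf\to\mu(f)$ in $\L^2(\mu)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of this space, and $\En$ for the Dirichlet form. The letter $U$ denotes a non-empty bounded open set, and $T_U=\inf\{t>0\,;\,X_t\in U\}$. Put
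\begin{align*}
m(t)=m_U(t)&=\P_\mu(T_U\ge t), & D_x(t)&=\sup_A|P_t(x,A)-\mu(A)|,\\
\rho_x(t)&=p_t(x,x)-1, & D_\mu(t)&=\int D_x(t)\,\mu(dx),\\
v(t)&=\sup_{0\le f\le1}\Var_\mu(P_{t/2}f), & \theta_U&=-\lim_{t\to\infty}t^{-1}\log m_U(t).
\end{align*}
Thus $D_\mu$ is the $\beta$-mixing coefficient, and $\rho_x(t)$ is the $\chi^2$ distance to equilibrium at time $t/2$. All five functions are non-increasing. The statements compared in \cite{CGZ} are the following.
\begin{enumerate}
\item[(H1)] For some $\lambda>0$ and some smooth $W\ge1$, $LW\le-\lambda W$ outside a compact set.
\item[(H2)] For some $U$ and $\theta>0$, $x\mapsto\E_x(e^{\theta T_U})$ is locally bounded.
\item[(H2$\mu$)] For some $U$ and $\theta>0$, $\E_\mu(e^{\theta T_U})<\infty$.
\item[(H3)] For some $\beta>0$ and $W\in\L^1(\mu)$, $D_x(t)\le W(x)e^{-\beta t}$ for all $x$ and $t$.
\item[(H4)] $\Var_\mu(f)\le C_P\,\En(f,f)$ on the domain of $\En$ ($C_P$ is the best constant).
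\item[(H5)] For some $C,\eta>0$, $\Var_\mu(P_tf)\le Ce^{-\eta t}\Osc^2(f)$ for all bounded $f$.
\item[(H6)] For some $C_S>0$, $\Var_\mu(P_tf)\le e^{-C_St}\Var_\mu(f)$ on $\L^2(\mu)$.
\end{enumerate}
Theorem 2.3 of \cite{CGZ} states that they are equivalent when the $Z_j$ and all their derivatives are bounded and the rank condition is uniform. We use only its spectral part, valid for any symmetric semigroup: (H4), (H5) and (H6) are equivalent, and the best $\eta$ and $C_S$ are both $2/C_P$.

\begin{definition}
For positive non-increasing functions, we write $a\lesssim b$ if $\limsup_{t\to\infty}a(t)/b(t)\le1$, and $a\preceq b$ if $a\lesssim b(c\,\cdot)$ for every $c\in(0,1)$. We write $a\approx b$ if $a\preceq b$ and $b\preceq a$.
\end{definition}

Equivalently, $a\approx b$ means that for every $\eps\in(0,1)$ and all large $t$,
\[
(1-\eps)\,b\big((1+\eps)t\big)\le a(t)\le(1+\eps)\,b\big((1-\eps)t\big).
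\]
As usual, $a\sim b$ means $a/b\to1$. A non-negative random variable $T$ is \emph{subexponential} if $\P(T+T'\ge t)\sim2\,\P(T\ge t)$, where $T'$ is an independent copy.

\begin{theorem}\label{thmmain}
Let $U$ be any non-empty bounded open set.
\begin{enumerate}
\item The statements (H1) to (H6) are equivalent to each other and to $\theta_U>0$. If they hold, then $\theta_U\ge\mu(U)/C_P$. With this $U$, (H2) and (H2$\mu$) hold for all $\theta<\theta_U$ and for no $\theta>\theta_U$. The supremum of the admissible $\beta$ in (H3) is $1/C_P$.
\item If they fail, then for every $x\in\R^d$,
\[
D_x\;\approx\;\rho_x\;\approx\;v\;\approx\;\tfrac12D_\mu\;\approx\;m_U .
\]
\item In case (2), the following are equivalent:
\begin{enumerate}
\item $T_U$ is subexponential under $\P_\mu$;
\item $\rho_x\sim m_U$ for one $x$;
\item $D_x\sim\rho_x\sim v\sim\frac12D_\mu\sim m_U$ for every $x$.
\end{enumerate}
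\end{enumerate}
\end{theorem}

\begin{remark}[What is new]
The main contribution is (2) and (3). Part (1) removes the uniformity from \cite{CGZ} and the ellipticity from \cite{Kul}. The bound $\mu(U)/C_P$ is Kulik's, and the agreement of total variation and $\L^2$ rates is classical for reversible chains \cite{RT}. We do not decide whether $\beta=1/C_P$ itself is always admissible in (H3).
\end{remark}

\begin{remark}[Hypoellipticity]
Some local non-degeneracy is needed. The operator $x^2\partial^2+(2x-x^3)\partial$ on $\R$ is symmetric for the standard Gaussian measure and satisfies (H1) with $W=1+x^2$. Both half-lines are invariant, so (H6) fails. On the other hand, the proof of (2) and (3) uses the generator only through the positivity of $p_t$ and Lemma \ref{lemharnack}.
\end{remark}

\begin{remark}[Subexponentiality]
In case (2), condition (a) holds if $\liminf m(2t)/m(t)>0$, or if $m(t)\sim Ct^be^{-ct^\gamma}$ with $0<\gamma<1$; see \cite[Chapter 3]{FKZ}. It does not always hold (Proposition \ref{propcounter}).
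\end{remark}

\subsection{Proof of the main theorem}
Write $T=T_U$, $h_t(y)=\P_y(T\ge t)$ and $P^U_tf(y)=\E_y(f(X_t);T\ge t)$. For $t>0$, the event $\{T\ge t\}$ says that the path avoids $U$ on $[0,t]$. By time reversal, $P_t^U$ is a symmetric semigroup.

The Cauchy--Schwarz inequality shows that $m(t)=\|h_{t/2}\|^2$ and $\rho_x(t)=\|p_{t/2}(x,\cdot)-1\|^2$ are log-convex. Both tend to $0$ by ergodicity. Since $m>0$ and $m(0)=1$, the limit $\theta_U$ exists and $m(t)\le e^{-\theta_Ut}$. We abbreviate $m(n)$ to $m_n$.

Call a positive sequence \emph{long-tailed} if $a_{n+1}/a_n\to1$. A non-increasing log-convex sequence either decays exponentially or is long-tailed, because its ratios are non-decreasing.

We also note two elementary bounds. Testing the kernel $p_t-1$ against $(2f-1)\otimes(2f-1)$ gives
\begin{equation}\label{eqvD}
v(t)\le\tfrac12D_\mu(t).
\end{equation}
With $D^*(t)=\sup_{z\in\bar U}D_z(t)$, the strong Markov property gives
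\begin{equation}\label{eqfirst}
D_y(t)\le h_t(y)+\E_y\big(D^*(t-T);T<t\big).
\end{equation}

The only analytic input is a qualitative parabolic Harnack inequality, which goes back to \cite{Bon}.

\begin{lemma}\label{lemharnack}
Let $K$ be compact and $0<a\le b<t$. There is $C$ such that $p_s(y,\cdot)\le C\,p_t(x,\cdot)$ for all $x,y\in K$ and $s\in[a,b]$.
\end{lemma}
\begin{proof}
Take $0<a'<a$, $b<b'<t$ and an open ball $B\supset K$. The operator $\partial_s-L$ is hypoelliptic. By the closed graph theorem, its integrable solutions $w$ on $(a',b')\times B$ satisfy
\[
\sup_{[a,b]\times K}|w|\le C\int_{a'}^{b'}\!\!\int_B|w|\,d\mu\,ds .
\]
Apply this to $w=P_sf$ with $0\le f\in C_c^\infty$. Since $p$ is continuous and positive, $P_tf(x)\ge c\int_BP_sf\,d\mu$ for $s\in[a',b']$ and $x\in K$. The claim follows.
\end{proof}

Integrating over $x$ in a ball shows that $p_s(y,\cdot)$ is bounded, locally uniformly in $y$.
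\medskip

\textit{A splitting adapted to the starting point.}
We use Nummelin's splitting \cite{Num}, with the law of $X_{1/4}$ under $\P_x$ as regeneration measure. Fix a compact set $K\supset\bar U$ and $x\in K$. Put $P=P_1$, $A=P_1^U$ and $\psi=p_{1/4}(x,\cdot)$. By Lemma \ref{lemharnack}, for all small $\delta\in(0,1)$, uniformly in $x\in K$, and all $f\ge0$,
\begin{equation}\label{eqminor}
(P-A)f\ \ge\ P_{1/2}(\one_UP_{1/2}f)\ \ge\ \delta\,\langle\psi,f\rangle\,\psi .
\end{equation}
Hence $Qf=Pf-\delta\langle\psi,f\rangle\psi$ defines a symmetric operator with $Af\le Qf\le Pf$ for $f\ge0$. Since $Q1=1-\delta\psi$, we have $\delta\psi\le1$. Define
\[
H_n=Q^n1,\qquad M_n=\mu(H_n),\qquad r_0=\delta^{-1}-1,
\]
\[
r_n=\langle\psi,P^{n-1}\psi\rangle-1=\rho_x(n-\tfrac12)\quad(n\ge1).
\]
These three sequences are non-negative and non-increasing, and
\[
H_n-H_{n+1}=\delta Q^n\psi,\qquad M_n-M_{n+1}=\delta\langle\psi,H_n\rangle .
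\]
Moreover $M_{2k}=\|H_k\|^2$ is log-convex in $k$. So $M$ either decays exponentially or is long-tailed.

For two sequences put $(a\star u)_n=\sum_{i=0}^n(a_i-a_{i+1})u_{n-i}$. Summation by parts gives
\begin{equation}\label{eqabel}
(a\star u)_n-a_0u_{n+1}=(u\star a)_n-u_0a_{n+1}.
\end{equation}

\begin{lemma}\label{lemsplit}
For all $n\ge0$ we have $D_x(n)\le M_n$ and
\begin{gather}
P^n\psi-1=(H\star r)_n-H_{n+1},\label{eqdens}\\
M_{n+1}=(M\star r)_n=\delta r_{n+1}+\delta(r\star M)_n,\label{eqren}\\
m_{n+1}\le M_{n+1}\le m_{n+1}+(m\star b)_n .\label{eqcomp}
\end{gather}
Here $b_0=1$ and $b_j=C(M_{j-1}-M_j)$ for $j\ge1$, where $C$ does not depend on $x\in K$.
\end{lemma}
\begin{proof}
Apply $P^n=Q^n+\sum_{i<n}Q^i(P-Q)P^{n-1-i}$ to $\psi$. This gives
\[
P^n\psi=\sum_{i=0}^n(1+r_{n-i})(H_i-H_{i+1}),
\]
which is \eqref{eqdens}. Integrating it and using \eqref{eqabel} we get \eqref{eqren}. It also gives $D_x(n+\frac14)=\mu((1-P^n\psi)_+)\le M_{n+1}$, hence $D_x(n)\le M_n$.

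The lower bound in \eqref{eqcomp} follows from $A\le Q$. For the upper bound, write
\[
M_{n+1}=m_{n+1}+\sum_{i=0}^n\langle h_i,(Q-A)H_{n-i}\rangle .
\]
Since $\langle h_i,1-h_1\rangle=m_i-m_{i+1}$, it suffices to prove $(Q-A)H_j\le b_j(1-h_1)$. This is clear for $j=0$. For $j\ge1$, the strong Markov property and Lemma \ref{lemharnack} give
\begin{align*}
(Q-A)H_j(y)&\le(P-A)PH_{j-1}(y)=\E_y\big(P_{2-T}H_{j-1}(X_T);T<1\big)\\
&\le C(1-h_1(y))\,P_{9/4}H_{j-1}(x).
\end{align*}
Now $PH_k=H_{k+1}+\delta\langle\psi,H_k\rangle\psi\le H_k+\langle\psi,H_k\rangle$. Therefore
\[
P_{9/4}H_k(x)=\langle\psi,P^2H_k\rangle\le3\langle\psi,H_k\rangle=3\delta^{-1}(M_k-M_{k+1}).\qedhere
\]
\end{proof}

We now prove part (1).
\smallskip

\textit{$\theta_U>0$ $\Rightarrow$ (H6).}
Suppose that $M$ is long-tailed. Then $b_j/M_j\to0$, and for every $\eps>0$ we have $M_{n-i}\le C_\eps e^{\eps i}M_n$ for $0\le i\le n$. Take $\eps<\theta_U$. By dominated convergence, the right-hand side of \eqref{eqcomp} is $o(M_n)$, a contradiction.

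Hence $M_n\le C\kappa^n$ with $\kappa<1$. For bounded $f$ we get $\|Q^kf\|\le C\kappa^k\|f\|_\infty$. Since $k\mapsto\|Q^kf\|$ is log-convex, it follows that $\|Q\|\le\kappa$. Given $f\in\L^2(\mu)$, the function $\tilde f=f-\langle\psi,f\rangle$ satisfies $P\tilde f=Q\tilde f$, so that
\[
\langle f,(I-P)f\rangle=\langle\tilde f,(I-Q)\tilde f\rangle\ge(1-\kappa)\Var_\mu(f).
\]
This is a spectral gap for $P_1$, hence (H6).
\smallskip

\textit{(H6) $\Rightarrow$ $\theta_U\ge\mu(U)/C_P$.}
If $f$ vanishes on $U$ then $\Var_\mu(f)\ge\mu(U)\|f\|^2$. Hence $\|\one_{U^c}P_s\one_{U^c}\|\le1-\mu(U)(1-e^{-s/C_P})$. Bound $m(t)$ by the $k$-th power of this norm with $s=t/k$, and let $k\to\infty$. In particular, the positivity of $\theta_U$ does not depend on $U$.
\smallskip

\textit{The threshold in (H2) and (H2$\mu$).}
For (H2$\mu$) it is $\theta_U$ by definition. Locally uniformly in $y$ we have $h_{t+1}(y)\le P_1h_t(y)\le Cm(t)$, which gives (H2) for $\theta<\theta_U$. Conversely, suppose that $W(y)=\E_y(e^{\theta T})$ is finite for all $y$. Then $P_t^UW\le e^{-\theta t}W$. The symmetry of $P^U_t$ and the inequality $2\le W(y)/W(z)+W(z)/W(y)$ give $m(t)\le\mu(P^U_tW/W)\le e^{-\theta t}$. So $\theta\le\theta_U$.
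\smallskip

\textit{(H1) $\Leftrightarrow$ (H2).}
Under (H1), It\^o's formula gives $\E_y(e^{\lambda T_B})\le W(y)$ for a large ball $B$. Conversely, let $0<\lambda<\theta_U$ and $W=\E_\cdot(e^{\lambda T})=1+\lambda\int_0^\infty e^{\lambda t}h_t\,dt$. For $f\in C_c^\infty(\bar U^c)$, symmetry and Dynkin's formula give $\frac d{dt}\langle h_t,f\rangle=\langle h_t,Lf\rangle$. An integration by parts in $t$ yields $\langle W,Lf\rangle=-\lambda\langle W,f\rangle$. By hypoellipticity, $W$ agrees almost everywhere on $\bar U^c$ with a smooth solution of $LW=-\lambda W$. We glue it to the constant $1$ near $\bar U$.
\smallskip

\textit{(H3) $\Leftrightarrow$ (H6).}
By \eqref{eqvD}, (H3) implies (H5) with $\eta=2\beta$, so $\beta\le1/C_P$. Conversely let $\beta<1/C_P$, and choose a ball $U$ with $\mu(U)/C_P>\beta$. Since $\rho_z(2)$ is bounded on $\bar U$, (H6) gives $D^*(t)\le Ce^{-t/C_P}$. By \eqref{eqfirst}, $D_y(t)\le(1+C)e^{-\beta t}\E_y(e^{\beta T})$, and the last factor is integrable. This completes part (1).
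\medskip

For parts (2) and (3) we need two lemmas on sequences. Let $a$ be positive, non-increasing and tending to $0$. We say that a long-tailed sequence $g$ \emph{absorbs} $a$ if
\begin{equation}\label{eqabs}
\lim_{N\to\infty}\limsup_{n\to\infty}\frac1{g_n}\sum_{i=N}^n(a_i-a_{i+1})\,g_{n-i}=0 .
\end{equation}
The first lemma is the usual argument for subexponential renewal equations, as in \cite{EGV,FKZ}.

\begin{lemma}\label{lemren}
Assume that $g$ absorbs $a$, and let $u,w$ be non-negative sequences.
\begin{enumerate}
\item[(i)] $\limsup(a\star u)_n/g_n\le a_0\limsup u_n/g_n$.
\item[(ii)] If $u_{n+1}\le w_{n+1}+\kappa(a\star u)_n$ for all $n$, with $0\le\kappa a_0<1$, then
\[
\limsup u_n/g_n\le(1-\kappa a_0)^{-1}\limsup w_n/g_n .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume $u\le Cg$. Split the sum at $N$, and use $g_{n-i}\sim g_n$ for $i<N$ and \eqref{eqabs} for $i\ge N$. For (ii) we may assume $w\le Cg$. By (i) there is $\gamma<1$ such that $\kappa(a\star g)_n\le\gamma g_{n+1}$ for large $n$. An induction shows that $u/g$ is bounded. We then apply (i) to $u$.
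\end{proof}

\begin{lemma}\label{lemkey}
Let $a:[0,\infty)\to(0,\infty)$ be non-increasing and log-convex, with $a(t)\to0$ and $a(t+1)/a(t)\to1$. For every $c\in(0,1)$, the sequence $g_n=a(cn)$ absorbs $(a(n))_n$.
\end{lemma}
\begin{proof}
The sequence $g$ is long-tailed. We may assume $a(0)=1$. Then $\Lambda=-\log a$ is concave and $\Lambda(0)=0$. The sequence $q_i=\Lambda(i+1)-\Lambda(i)$ decreases to $0$, and $a(i)-a(i+1)\le q_ia(i)$.

Let $0\le i\le n$, and let $k\le l$ be the numbers $i$ and $c(n-i)$ in increasing order. Then $cn=k+l-(1-c)i\le l+ck$. The mean slope of $\Lambda$ on $[l,l+ck]$ is at most its mean slope on $[0,k]$. Hence $\Lambda(cn)\le\Lambda(l)+c\Lambda(k)$. With $j=\min(i,n-i)$ we have $k\ge cj$, so $\Lambda(k)\ge c\Lambda(j)$. It follows that
\[
\big(a(i)-a(i+1)\big)\frac{g_{n-i}}{g_n}\le q_i\,e^{-(1-c)\Lambda(k)}\le q_i\,e^{-\eta\Lambda(j)},\qquad\eta=c(1-c).
\]
Comparison with an integral gives $\sum_jq_je^{-\eta\Lambda(j)}\le e^{\eta q_0}/\eta$. The terms with $N\le i\le n/2$ are bounded by the tail of this series. The terms with $i>n/2$ add up to at most $\sum_{j<n/2}q_{n-j}e^{-\eta\Lambda(j)}$. Since $q_{n-j}\le q_j$ in this range, the latter tends to $0$ by dominated convergence.
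\end{proof}

From now on $\theta_U=0$, so that $m$ is long-tailed. We use $\lesssim$ for sequences too. By monotonicity, a comparison with a long-tailed function only has to be checked at integer times. Since $K$ is arbitrary, so is $x$.
\smallskip

\textit{Upper bounds.}
By log-convexity, $M_{2k+2}/M_{2k}\ge M_{2k}^{1/k}\ge m_{2k}^{1/k}\to1$. So $M$ is long-tailed, and $b_j/M_j\to0$ uniformly in $x\in K$. Given $\eps\in(0,1)$, take $N$ such that $b_j\le\eps M_j$ for $j\ge N$. In $(m\star b)_n$ the terms with $n-i<N$ contribute $O(m_{n-N}-m_{n+1})=o(m_n)$. Thus, uniformly in $x\in K$,
\begin{equation}\label{eqeps}
M_{n+1}\le(1+o(1))\,m_{n+1}+\eps\,(m\star M)_n .
\end{equation}
The same inequality holds for $M^*_n=\sup_{x\in K}M_n$, with $\delta$ fixed.

Let $g\ge m$ absorb $m$. Lemma \ref{lemren}(ii) gives $M^*\lesssim g$, since $\eps$ is arbitrary. Integrating \eqref{eqfirst} and using $D^*(n)\le M_n^*$, we get $D_\mu(n+1)\le m_{n+1}+(m\star M^*)_n$. By Lemma \ref{lemren}(i),
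\begin{equation}\label{equpper}
M\lesssim g,\qquad D_x\lesssim g,\qquad\tfrac12D_\mu\lesssim g .
\end{equation}
Lemma \ref{lemkey} allows $g_n=m(cn)$. Hence $D_x\preceq m$ and $\frac12D_\mu\preceq m$.
\smallskip

\textit{Proof of $m\preceq\rho_x$.}
Suppose that $r$ decays exponentially. Since $\delta r_0=1-\delta<1$, for small $\eps>0$ we have $\delta\sum_i(r_i-r_{i+1})e^{\eps(i+1)}<1$. By \eqref{eqren} and induction, $e^{\eps n}M_n$ is then bounded for $\eps$ small enough. This contradicts $M\ge m$. So $r$ is positive and long-tailed.

Decreasing $\delta$ changes only the term $r_0$, so we may assume $r_0r_2\ge r_1^2$. Then $r$ extends by geometric interpolation to a function $a$ as in Lemma \ref{lemkey}, with $a\sim\rho_x$. Apply Lemma \ref{lemren}(ii) to \eqref{eqren}, with $\kappa=\delta$, $w=\delta r$ and $g_n=a(cn)$. This gives
\[
\limsup\frac{m_n}{a(cn)}\le\limsup\frac{M_n}{a(cn)}\le\frac\delta{1-\delta r_0}=1 .
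\]

\textit{Lower bounds.}
Let $\bar\psi=\frac1N\sum_{k<N}P^k\psi$ and $\eps_N=\frac1N\sum_{j<N}r_j$, so that $\eps_N\to0$. Summing \eqref{eqdens} and using $\sum_i(H_i-H_{i+1})\le1$, we obtain $0\le\bar\psi\le1+\eps_N$. With $\bar\psi$ as a test function,
\begin{align*}
(1+\eps_N)\,D_x(n)&\ge\langle P^n\psi-1,\bar\psi\rangle=\frac1N\sum_{k<N}r_{n+k+1}\ge r_{n+N},\\
(1+\eps_N)^2\,v(n)&\ge\langle\bar\psi,P^n\bar\psi\rangle-1=\frac1{N^2}\sum_{k,l<N}r_{n+k+l+1}\ge r_{n+2N}.
\end{align*}
Let $n\to\infty$ and then $N\to\infty$. Since $r$ is long-tailed, together with \eqref{eqvD} this gives
\begin{equation}\label{eqlower}
\rho_x\lesssim D_x,\qquad\rho_x\lesssim v\le\tfrac12D_\mu .
\end{equation}
We have proved $m\preceq\rho_x\lesssim D_x\preceq m$ and $m\preceq\rho_x\lesssim v\le\frac12D_\mu\preceq m$. This is part (2).
\medskip

We turn to part (3). Subexponentiality is preserved under tail equivalence \cite[Chapter 3]{FKZ}. In particular $T$ is subexponential if and only if its integer part is. If $\xi$ is integer-valued and $a_n=\P(\xi\ge n)$, then $\P(\xi+\xi'\ge n)=a_{n+1}+(a\star a)_n$. So, for long-tailed $a$, subexponentiality means $(a\star a)_n\sim a_n$. Splitting the sum at $N$ shows that this holds if and only if $a$ absorbs itself.
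\smallskip

\textit{(a) $\Rightarrow$ (c).}
We may take $g=m$ in \eqref{equpper}. Then $M\sim m$, so $M$ absorbs itself. The first equality in \eqref{eqren} gives $\delta r_n\le M_{n+1}$, and then
\[
M_{n+1}\le r_{n-N}+\delta^{-1}\sum_{i=N}^n(M_i-M_{i+1})M_{n-i}.
\]
Hence $M\lesssim r$, that is $m\lesssim\rho_x$. We conclude with \eqref{equpper} and \eqref{eqlower}.
\smallskip

\textit{(b) $\Rightarrow$ (a).}
Under (b) we have $m_n\le Cr_n$ for all $n$. By \eqref{eqabel} and \eqref{eqren},
\[
(m\star M)_n\le(M\star m)_n+M_{n+1}\le(C+1)M_{n+1}.
\]
Now \eqref{eqeps} gives $M\sim m\sim r$. In $(M\star M)_n$ and $(M\star r)_n$, the terms with $n-i\le N$ contribute $o(M_n)$. The ratio of the remaining terms is close to $1$ when $N$ is large. Therefore $(M\star M)_n\sim(M\star r)_n=M_{n+1}$. So $M$, and hence $m$, is a subexponential tail.

Since (c) contains (b), the theorem is proved.\qed

\section{Some consequences.}\label{seccons}

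Without a Poincar\'e inequality, the rate depends neither on $x$ nor on $U$, in the sense of $\approx$. Log-convexity gives $m(ct)\le m(t)^c$ and $m(t/c)\ge m(t)^{1/c}$ for $c<1$. In that case, therefore, $\log D_x(t)\sim\log m_U(t)$. The following estimate transfers information between $\P_\mu$ and $\P_x$.

\begin{proposition}\label{proppoint}
For every compact set $K$ there is $C$ such that, for $x\in K$,
\begin{equation}\label{eqhit}
C^{-1}p_{1/4}(x,\cdot)\le1-h_1\le C\,p_3(x,\cdot).
\end{equation}
Consequently, for $t\ge0$,
\begin{equation}\label{eqhit2}
C^{-1}\,\P_x(T_U\ge t+\tfrac14)\le m(t)-m(t+1)\le C\,P_3h_t(x).
\end{equation}
\end{proposition}
\begin{proof}
The lower bound in \eqref{eqhit} is \eqref{eqminor} with $f=1$. Let $c>0$ be the infimum of $P_s\one_U(z)$ over $z\in\bar U$ and $s\in[1,2]$. The strong Markov property gives $c(1-h_1)\le P_2\one_U$. By symmetry and Lemma \ref{lemharnack}, $P_2\one_U\le Cp_3(x,\cdot)$. To get \eqref{eqhit2}, integrate \eqref{eqhit} against $h_t$ and use $h_{t+1/4}\le P_{1/4}h_t$.
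\end{proof}

\begin{corollary}
For every real $k>0$ and every $x$, the conditions
\[
\E_\mu(T_U^k)<\infty,\qquad\int_0^\infty t^{k-1}D_x(t)\,dt<\infty,\qquad\int_0^\infty t^{k-1}v(t)\,dt<\infty
\]
are equivalent. They imply $\E_y(T_U^{k+1})<\infty$ for every $y$.
\end{corollary}
\begin{proof}
All three hold in case (1) of Theorem \ref{thmmain}. In case (2) they are equivalent because they are invariant under $\approx$. The last claim follows from \eqref{eqhit2}.
\end{proof}

The theorem also gives exact constants.

\begin{proposition}\label{propcauchy}
Let $L=\Delta-\nabla V\cdot\nabla$, with $V$ smooth and $e^{-V(x)}$ proportional to $|x|^{-d-2k}$ on $\{|x|\ge1\}$, where $k>0$. Put $a=\mu(|x|>1)$. Then for every $x$,
\[
D_x(t)\ \sim\ p_t(x,x)-1\ \sim\ \tfrac12D_\mu(t)\ \sim\ \frac a{\Gamma(k+1)\,(4t)^k}.
\]
\end{proposition}
\begin{proof}
Let $U$ be the unit ball. Outside $U$, the process $|X_t|$ is a Bessel process with generator $\partial_r^2-\frac{2k+1}r\partial_r$. Denote by $\tau_s$ the hitting time of $s$ for this Bessel process. Started from $r$, the time $\tau_0$ has the law of $r^2/(4G)$, where $G$ is a Gamma variable of parameter $k+1$ \cite{GY}. By scaling and monotone convergence,
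\[
t^km(t)=\int_{t^{-1/2}}^\infty\P_r(\tau_{t^{-1/2}}\ge1)\,\frac{2ka\,dr}{r^{2k+1}}\ \longrightarrow\ a\,\E\big((4G)^{-k}\big)=\frac a{4^k\,\Gamma(k+1)} .
\]
A regularly varying tail is subexponential, so Theorem \ref{thmmain}(3) applies.
\end{proof}

\section{A counterexample on the line.}\label{secline}

One would like to have $D_x\sim m_U$ whenever the Poincar\'e inequality fails. This is false, already for gradient diffusions in dimension one.

\begin{proposition}\label{propcounter}
There is a smooth even potential $V$ on $\R$ such that $L=\partial^2-V'\partial$ has no spectral gap and, for $U=(-1,1)$,
\[
\liminf_{t\to\infty}D_0(t)/m_U(t)=0 .
\]
In particular $T_U$ is not subexponential under $\P_\mu$.
\end{proposition}
\begin{proof}
Here $\mu$ is proportional to $e^{-V}dx$, and all the diffusions below are recurrent. Let $\mathcal V$ be the class of smooth even potentials that vanish on $[-1,1]$ and equal $x^2$ outside a compact set. For $V\in\mathcal V$ the spectrum is discrete. Let $\theta$ be the first Dirichlet eigenvalue of $-L$ on $(1,\infty)$. Let $\lambda$ be the smallest non-zero eigenvalue of $-L$ on $\R$ with an even eigenfunction $f$. Then $m(t)\ge ce^{-\theta t}$, and $D_0(t)\le Ce^{-\lambda t}$ because $p_1(0,\cdot)$ is even.

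We claim that $\theta<1$ implies $\theta<\lambda$. We may suppose $\lambda<1$. On $[0,1]$ we have $f(x)=f(0)\cos(\sqrt\lambda\,x)\neq0$. Since $\mu(f)=0$, $f$ has a zero $z>1$. The function $f\one_{(z,\infty)}$ has Rayleigh quotient $\lambda$. It vanishes on $(1,z)$, so it is not the Dirichlet ground state, and $\theta<\lambda$.

Start from any $V_0\in\mathcal V$ and $R_0=2$. Given $V_{j-1}$ and $R_{j-1}$, choose $V_j\in\mathcal V$ such that $V_j\ge V_{j-1}$, with equality on $[-R_{j-1},R_{j-1}]$, and such that $V_j$ is constant on some interval of $(R_{j-1},\infty)$ of length greater than $\pi\sqrt j$. For this potential $\theta<1/j$. By the claim, there is $t_j\ge j$ with
\begin{equation}\label{eqstrict}
D_0(t_j)<m(t_j)/j,\qquad m(t_j)>e^{-t_j/j}.
\end{equation}

Let $V\ge V_j$ be smooth and equal to $V_j$ on $[-R,R]$. The two diffusions coincide until they leave $[-R,R]$. Their invariant measures differ in total variation by at most the mass that the one of $V_j$ gives to $\{|x|>R\}$. So there is $R_j\ge R_{j-1}+1$ such that \eqref{eqstrict} holds for every such $V$ with $R=R_j$.

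The limit $V=\lim V_j$ is smooth and satisfies \eqref{eqstrict} for all $j$. The second inequality gives $\theta_U=0$, and the first one gives the result.
\end{proof}

\section{$\varphi$-Lyapunov functions and weak Poincar\'e inequalities.}\label{seclyap}

It remains to extend (H1) and (H4) to slower rates. Let $\varphi:[1,\infty)\to(0,\infty)$ be smooth, increasing and concave, with $\varphi(w)/w$ decreasing to $0$. A \emph{$\varphi$-Lyapunov function} is a smooth $W\ge1$ such that $LW\le-\varphi(W)$ outside a compact set.

Such functions give rates of convergence \cite{DFG} and weak Poincar\'e inequalities \cite{CGGR}. Converse implications are raised as a question in \cite[Remark 3]{Ber}. Part (1) below is essentially contained in \cite{DFG}, and part (2) is a converse.

\begin{proposition}\label{proplyap}
\begin{enumerate}
\item Let $R'=\varphi(R)$ and $R(0)=1$. If a $\varphi$-Lyapunov function exists, then $R'(t)\,m_U(t+1)\to0$ for every large enough centered ball $U$.
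\item For each $\eta\in(0,1]$ there is $\kappa>0$, depending only on $\eta$, such that a $\varphi$-Lyapunov function exists as soon as, for some ball $U$,
\begin{equation}\label{eqcrit}
\sup_{w\ge2}\ w^\eta\varphi(w)\;m_U\!\Big(\kappa\,\frac{w\log w}{\varphi(w)}\Big)<\infty .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The function $\Phi(t,w)=R(t+R^{-1}(w))$ is concave in $w$ and satisfies $\partial_t\Phi=\varphi(w)\partial_w\Phi$. Hence $(\partial_t+L)\Phi(t,W)\le0$ outside $U$, and It\^o's formula gives $\int_0^\infty R'(t)h_t\,dt\le W$. Since $LW$ is bounded above, $P_3W$ is finite. By \eqref{eqhit2},
\[
\int_0^\infty R'(s)\big(m(s)-m(s+1)\big)\,ds<\infty .
\]
As $R'$ is non-decreasing, the part of this integral beyond $t$ is at least $R'(t)\,m(t+1)$.

(2) We solve $-Lu=\varphi(1+u)$ on $\Omega=\bar U^c$ by monotone iteration, as is customary for sublinear equations \cite{BK,QV}. The main task is an a priori bound, which we obtain by Maz'ya's truncation method.

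Let $\En_U$ and $G_\eps$ be the Dirichlet form and the resolvent of $P_t^U$ on $\L^2(\Omega,\mu)$. Functions on $\Omega$ are extended by $0$. In the spirit of \cite{LLL}, the spectral theorem and the inequality $1\le\sigma\lambda+e^{t/\sigma}e^{-t\lambda}$ give, for $0\le f\le1$ and $\sigma,t>0$,
\begin{equation}\label{eqwpk}
\|f\|^2\le\sigma\,\En_U(f,f)+e^{t/\sigma}m(t).
\end{equation}
For $\eps>0$, iterate the map $u\mapsto G_\eps\varphi(1+u)$ from $u=0$. The iterates increase, and are bounded by any constant $N$ with $\varphi(1+N)\le\eps N$. Their limit $u=u_\eps$ satisfies $u=G_\eps F$ with $F=\varphi(1+u)$. It increases as $\eps$ decreases. The constants below do not depend on $\eps$.
\smallskip

\textit{A bound on $\mu(F)$.}
For $j\ge1$ put $w=2^j$, $I_j=\int_{\{u>w\}}F\,d\mu$ and $f_j=\min((u-w)_+/w,1)$. The function $wf_j$ is a non-decreasing normal contraction of $u$. By the Markov property of the form,
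\[
\En_U(f_j,f_j)\le w^{-1}\En_U(u,f_j)\le w^{-1}I_j .
\]
Moreover
\[
I_{j+1}-I_{j+2}\le\varphi(5w)\,\mu(u>2w)\le5\varphi(w)\|f_j\|^2 .
\]
Put $z=2^{\eta/3}$, $\alpha=(z^{-1}-z^{-2})/20$ and $\kappa=\alpha\eta/3$. Use \eqref{eqwpk} with $\sigma=\alpha w/\varphi(w)$ and $t=\frac\eta3\sigma\log w$. By \eqref{eqcrit},
\[
I_{j+1}-I_{j+2}\le5\alpha I_j+Cz^{-2j}.
\]
Multiply by $z^j$ and sum over $j\ge1$. The quantity $S=\sum_{j\ge2}z^jI_j$ is finite because $u$ is bounded, and $zI_1\le S+z\varphi(5)$. We obtain $20\alpha S\le10\alpha S+C'$. Hence $\int_\Omega F\,d\mu\le I_2+\varphi(5)$ is bounded uniformly in $\eps$.
\smallskip

\textit{A local bound on $u$.}
With $a=\varphi(1)$ we have $F\le a(1+u)$, so $\frac d{dt}(e^{at}P_t^Uu)\ge-ae^{at}$. Thus $u\le e^{a/4}(1+P_{1/4}u)$ almost everywhere. Also $G_\eps(1-h_1)\le\int_0^\infty(h_t-h_{t+1})\,dt\le1$. For $x$ in a compact set, \eqref{eqhit} now gives
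\[
P_{1/4}u(x)\le C\langle1-h_1,u\rangle=C\langle G_\eps(1-h_1),F\rangle\le C\int_\Omega F\,d\mu .
\]

\textit{Conclusion.}
As $\eps\to0$, $u_\eps$ increases to a locally bounded distributional solution $u$ of $Lu=-\varphi(1+u)$ in $\Omega$. On each bounded open subset, H\"ormander's subelliptic estimate \cite{Hor} provides $s_0>0$ such that $Lu\in H^s_{\rm loc}$ implies $u\in H^{s+s_0}_{\rm loc}$. For $s\ge0$, the space $H^s_{\rm loc}\cap\L^\infty_{\rm loc}$ is stable under composition with smooth functions. By iteration, $u$ is smooth. Take $W=1+\chi u$, where $0\le\chi\le1$ is smooth, vanishes near $\bar U$ and equals $1$ outside a larger ball.
\end{proof}

Recall that $\mu$ satisfies a weak Poincar\'e inequality with rate $\beta$ if
\[
\Var_\mu(f)\le\beta(s)\,\En(f,f)+s\Osc^2(f)
\]
for all $s\in(0,1)$ and all bounded $f$ in the domain of $\En$. We can now complete the correspondence in the two classical scales.

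\begin{theorem}\label{thmscales}
Fix any $x$ and any non-empty bounded open set $U$.
\begin{enumerate}
\item For $0<\gamma<1$ the following are equivalent:
\begin{enumerate}
\item $m_U(t)=O(e^{-ct^\gamma})$ for some $c>0$;
\item $D_x(t)=O(e^{-ct^\gamma})$ for some $c>0$;
\item a weak Poincar\'e inequality holds with $\beta(s)=C(1+\log\frac1s)^{(1-\gamma)/\gamma}$;
\item for some $\eps>0$ there is a $\varphi$-Lyapunov function with
\[
\varphi(w)=\eps w\,(\gamma^{-1}+\log w)^{-(1-\gamma)/\gamma}.
\]
\end{enumerate}
\item For $k>0$ the following are equivalent:
\begin{enumerate}
\item $m_U(t)=O(t^{-k})$;
\item $D_x(t)=O(t^{-k})$;
\item a weak Poincar\'e inequality holds with $\beta(s)=Cs^{-1/k}$.
\end{enumerate}
They hold if there is a $\varphi$-Lyapunov function with $\varphi(w)=w^{k/(k+1)}$. Conversely, they imply that there is one with $\varphi(w)=w^{l/(l+1)}$ for each $l\in(0,k)$. In general one cannot take $l=k$.
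\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thmmain}, in both parts (a) and (b) are equivalent to the same bound on $v$. In particular (a) does not depend on $U$, and we may take $U$ to be a large ball. For symmetric semigroups, these two bounds on $v$ are equivalent to the two weak Poincar\'e inequalities (c), by \cite[Corollary 2.4]{RW}.

For the function $\varphi$ in (1d) we have $\log R'(t)\sim(\eps t/\gamma)^\gamma$, so (1d) implies (1a) by Proposition \ref{proplyap}(1). Conversely, $w\log w/\varphi(w)\ge\eps^{-1}(\log w)^{1/\gamma}$. Under (1a) the factor $m_U$ in \eqref{eqcrit} is therefore $O(w^{-c(\kappa/\eps)^\gamma})$. So \eqref{eqcrit} holds with $\eta=1$ when $\eps$ is small.

For $\varphi(w)=w^{l/(l+1)}$, $R'(t)$ is of order $t^l$, so a $\varphi$-Lyapunov function forces $m_U(t)=o(t^{-l})$. With $l=k$ this gives (2a). It also shows that no such function exists for $l=k$ in the example of Proposition \ref{propcauchy}. If (2a) holds and $l<k$, then \eqref{eqcrit} holds with $\eta=\min(1,\frac{k-l}{l+1})$.
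\end{proof}

\end{document}
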